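\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

\title{Uniformly finite homology of thick buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the uniformly finite homology, with integer and real coefficients, of every thick building of bounded geometry and of arbitrary Coxeter type. For an affine building of dimension $n$ it is concentrated in degree $n$. This proves a conjecture of Diana and Nowak and extends their theorem on products of trees. We assume neither a group action nor large thickness. As applications we obtain the homology with $\ell_\infty$-coefficients of uniform building lattices, and the vanishing of the $\ell_p$-cohomology of thick affine buildings below the top degree for $1\le p<\infty$.
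\end{abstract}

\maketitle

\section{Introduction}

The uniformly finite homology $H_*^{uf}$ of Block and Weinberger \cite{BW} is a quasi-isometry invariant built from infinite chains with bounded coefficients. In degree $0$ it detects amenability. Much less is known in higher degrees; see \cite{BD} for amenable groups and \cite{BK} for degree $1$. Diana and Nowak \cite{DN} proved that on a product of $n$ non-amenable graphs every bounded cycle of degree less than $n$ bounds a bounded chain. This determines the uniformly finite homology of products of trees. They conjectured that the same vanishing holds for all thick affine buildings of dimension $n$.

The closest result we know is that of Bader, Bader, Bader and Sauer \cite{BBBS}. They prove vanishing below the rank of cohomology with $L^p$-coefficients, including $p=1$, for semisimple groups over local fields of characteristic zero and their lattices. The case of $\ell_1$-coefficients is dual to the conjecture with real coefficients for the corresponding Bruhat--Tits buildings. This route needs the algebraic group, and duality does not give integer coefficients.

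Our main result is a computation for all thick buildings, affine or not. Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\cS$ be the set of \emph{spherical} subsets $T\subseteq S$, those for which $W_T=\langle T\rangle$ is finite. The \emph{nerve} $L$ is the simplicial complex on $S$ whose simplices are the spherical subsets, and $L_J$ is its full subcomplex on $J\subseteq S$. Given a building of type $(W,S)$ and $T\in\cS$, let $Z_T(A)$ be the group of bounded $A$-valued functions on the set of residues of type $T$ that sum to zero over every spherical residue of strictly larger type.

\begin{theorem}\label{thm:main}
Let $X$ be the Davis realization of a thick building of type $(W,S)$ whose panels have uniformly bounded cardinality, and let $A=\ZZ,\RR$. Then for every $k$
$$
H_k^{uf}(X;A)\cong\bigoplus_{T\in\cS}\widetilde H_{k-1}(L_{S\setminus T};\ZZ)\otimes Z_T(A).
$$
Each $Z_T(A)$ is a non-zero free $A$-module, of infinite rank if $W$ is infinite.
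\end{theorem}

Thus the degrees in which the homology vanishes depend only on the Coxeter system. Thickness cannot be dropped, as the amenable building $\RR^n$ shows. In the affine case only $T=\emptyset$ contributes, and we obtain the conjecture of \cite{DN}.

\begin{theorem}\label{thm:affine}
Let $X$ be a uniformly locally finite thick affine building of dimension $n\ge1$, not necessarily irreducible, and let $A=\ZZ,\RR$. Then $H_k^{uf}(X;A)=0$ for $k\neq n$, and $H_n^{uf}(X;A)$ is free of infinite rank.
\end{theorem}

Non-amenable graphs can be added as further factors. Write $H_*^{(\infty)}$ for the homology of bounded simplicial chains and $H_*^{ae}$ for the almost equivariant homology of Dranishnikov \cite{Dr}. The main theorem of \cite{DN} is the case of the next statement in which $X$ is a point and $n=0$.

\begin{theorem}\label{thm:products}
Let $X$ be as in Theorem \ref{thm:main} and suppose that $H_k^{uf}(X;\ZZ)=0$ for $k<n$; for instance, let $X$ be affine of dimension $n$. Let $\Gamma_1,\dots,\Gamma_m$ be connected non-amenable graphs of bounded degree and let $Y=X\times\Gamma_1\times\dots\times\Gamma_m$ be the triangulated product. Then for $A=\ZZ,\RR$ and every abelian group $G$,
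$$
H_k^{(\infty)}(Y;A)=H_k^{ae}(Y;G)=0\qquad\text{for all }k\le n+m-1.
$$
\end{theorem}

The formula in Theorem \ref{thm:main} has the same shape as that of Davis, Dymara, Januszkiewicz, Meier and Okun \cite{DDJMO} for compactly supported cohomology; compare \cite{DyJ} for $L^2$-cohomology in large thickness. We follow \cite{DDJMO} in deducing it from the exactness of one auxiliary complex, and in using CAT(0) geometry together with Schulz's theorem on hemisphere complexes \cite{Sch}. These tools push a cycle to infinity in infinitely many local moves, but each move may multiply the coefficients by a constant. Our task is to keep them bounded.

We do this with a swindle that spreads a chain from a finite residue evenly over all the branches leading away from it. It splits the auxiliary complex into finite pieces, and the components of a chain can be read off locally. This step was suggested by the support projections of Meyer and Solleveld \cite{MS}. The main point is then that the pieces have bounded total weight on each chamber. To prove it we regard the pieces as constrained minima of a convex function on a random apartment. Clarkson's sampling argument \cite{Cl} bounds their number polynomially, and thickness gives an exponential gain.

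The same estimate applies to $\ell_p$-cohomology.

\begin{theorem}\label{thm:lp}
Let $X$ be as in Theorem \ref{thm:affine} and let $1\le p<\infty$. The $\ell_p$-cohomology of $X$ vanishes in degrees $k<n$ and is Hausdorff in degree $n$.
\end{theorem}

This is the building version of Gromov's conjecture on vanishing below the rank, which is proved for semisimple groups in characteristic zero in \cite{BBBS}. For earlier results in degrees $1$ and $2$ see \cite{LSW,LN}. Theorem \ref{thm:lp} includes positive characteristic and the exotic buildings.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Large scale homology and buildings}

\subsection{Uniformly finite homology}\label{ss:uf}
Let $Y$ be a uniformly locally finite simplicial complex. The possibly infinite simplicial chains with bounded coefficients in $A$ form a complex $C_*^{(\infty)}(Y;A)$ with homology $H_*^{(\infty)}(Y;A)$. The group $H_*^{uf}(Y;A)$ is the direct limit of the groups $H_*^{(\infty)}$ of the Rips complexes of the vertex set. It agrees with $H_*^{(\infty)}(Y;A)$ when $Y$ is uniformly contractible; see \cite[Section 2.1]{DN}. The chains taking finitely many values in an abelian group $G$ form the complex $C_*^{(\infty)}(Y;\ZZ)\otimes G$, whose homology is $H_*^{ae}(Y;G)$.

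We will use N\"obeling's theorem \cite{No}: the bounded integer-valued functions on any set form a free abelian group.

\subsection{Coxeter groups}\label{ss:coxeter}
Let $\ell$ be the length function of $W$. The group $W$ acts on the real vector space with basis $(\alpha_s)_{s\in S}$ and preserves the form given by $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi^+$ be the set of positive roots and let $r_\beta$ be the reflection in a root $\beta$. For $v\in W$ and $\beta\in\Phi^+$ put
$$
N(v)=\{\beta\in\Phi^+ : v^{-1}\beta<0\},\qquad D_\beta=\{v\in W:\beta\in N(v)\}.
$$
The sets $D_\beta$ and their complements are the \emph{half-spaces} of $W$, and $N(v)$ indexes the $\ell(v)$ walls separating $1$ from $v$. A subset of $W$ is \emph{convex} if it contains all minimal galleries between its elements; equivalently, it is an intersection of half-spaces. Finite sets have finite convex hulls.

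We need the following facts about distinct $\beta,\gamma\in\Phi^+$; see \cite{BH}. The half-spaces $D_\beta$ and $D_\gamma$ are nested if and only if $B(\beta,\gamma)\ge1$, and disjoint if and only if $B(\beta,\gamma)\le-1$. Only finitely many numbers in $(-1,1)$ occur as $B(\beta,\gamma)$.

We colour the roots by congruence classes, in a variant of the partition of walls used in \cite{DrJ}. The coordinates of the roots and the numbers $2B(\beta,\gamma)$ lie in the ring $\mathcal O$ generated by the algebraic integers $2\cos(\pi/m_{st})$, which is a free abelian group of finite rank. Choose an integer $h\ge1$ such that the finitely many numbers $2B(\beta,\gamma)$ lying in $(-2,2]$ are distinct modulo $h\mathcal O$. The \emph{colour} of a positive root is its coordinate vector modulo $h\mathcal O$. There are finitely many colours. If $\beta\ne\beta'$ have the same colour, then $2B(\beta,\gamma)\equiv 2B(\beta',\gamma)$ for all $\gamma\in\Phi^+$, including $\gamma=\beta$. Hence:
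\begin{itemize}
\item[(C1)] $D_\beta$ and $D_{\beta'}$ are nested or disjoint;
\item[(C2)] if $B(\beta,\gamma)$ and $B(\beta',\gamma)$ both lie in $(-1,1)$, then they are equal.
\end{itemize}

\subsection{Buildings}\label{ss:buildings}
Let $\cC$ be the set of chambers of a building of type $(W,S)$, with Weyl distance $\delta$. We assume throughout that every panel $P$ has $q_P+1$ chambers, where $2\le q_P\le q$. The letter $C$ denotes constants depending only on $(W,S)$ and $q$. The rank of a residue is the cardinality of its type, and chambers are regarded as residues of rank $0$. Spherical residues have at most $C$ chambers.

We use the standard properties of the projection $\pr_R$ onto a residue $R$; see \cite[Section 5.3]{AB} and \cite[Chapter 21]{MPW}.
\begin{itemize}
\item[(P1)] For $e\in R$ and $c\in\cC$, the chamber $\pr_Rc$ lies on a minimal gallery from $e$ to $c$. If $P\subseteq R$ is a residue, then $\pr_P=\pr_P\pr_R$.
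\item[(P2)] For residues $R$ and $Q$, the sets $R'=\pr_RQ$ and $Q'=\pr_QR$ are residues, and $\pr_R\colon Q'\to R'$ is a bijection with inverse $\pr_Q$. The element $w=\delta(\pr_Rc,c)$ is the same for all $c\in Q'$, and the bijection takes $s$-panels to $wsw^{-1}$-panels. On $Q$ we have $\pr_R=\pr_R\pr_{Q'}$.
\end{itemize}
Panels lying on the same wall of an apartment project bijectively onto each other, so they have the same size. We may therefore define
$$
\mu(c,c')=\prod_P q_P^{-1},
$$
where $P$ runs over the panels crossed by any minimal gallery from $c$ to $c'$. This weight is symmetric and multiplicative along minimal galleries. By induction on $\ell(w)$,
\begin{equation}\label{eq:mass}
\sum_{c'\,:\,\delta(c,c')=w}\mu(c,c')=1 .
\end{equation}

A spherical residue $R$ of rank $r$ has a realization $|R|$ as a CAT(1) spherical building of dimension $r-1$. Its closed simplices $\sigma_Q$ correspond to the residues $Q\subseteq R$, with $\sigma_R=\emptyset$.

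\begin{theorem}[{Schulz \cite[Theorem A and Section 2]{Sch}}]\label{thm:schulz}
Let $\xi\in|R|$. The largest subcomplex of $|R|$ all of whose points are at distance at least $\pi/2$ from $\xi$ is homotopy Cohen--Macaulay of dimension $r-1$. In particular, it is $(r-2)$-connected and each of its simplices is a face of one of its $(r-1)$-simplices.
\end{theorem}

The \emph{Davis realization} $X$ is the order complex of the poset of spherical residues. With the Moussong metric it is a proper CAT(0) space in which apartments and their closed half-spaces are convex \cite[Chapters 12 and 18]{Da}. In particular, $H_*^{uf}(X;A)=H_*^{(\infty)}(X;A)$.

For a spherical residue $Q$ let $X_Q$ be the subcomplex spanned by the residues containing $Q$. It is compact and convex, and $X_Q=\bigcap_{c\in Q}X_c$. For $x\in X$ let $R_x$ be the smallest vertex of the simplex carrying $x$. Then $x\in X_Q$ if and only if $Q\subseteq R_x$. Let $\Sigma_x$ be the space of directions of $X_{R_x}$ at $x$. The local geometry is as follows.
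\begin{itemize}
\item[(D)] The space of directions of $X$ at $x$ is the spherical join $|R_x|*\Sigma_x$. For $Q\subseteq R_x$, the directions of $X_Q$ form $\sigma_Q*\Sigma_x$.
\end{itemize}
Indeed, each $X_c$ is a union of Euclidean blocks indexed by $U\in\cS$. A block is a combinatorial cube whose pairs of opposite facets have normals $\alpha_s$ and $\omega_s$ for $s\in U$, where $(\omega_s)_{s\in U}$ is the basis dual to $(\alpha_s)_{s\in U}$. If $R_x$ has type $T$, then the facets through $x$ have the normals $\alpha_s$ with $s\in T$ and some of the $\omega_t$ with $t\notin T$. These two families are orthogonal, which gives (D).

\subsection{Random apartments}\label{ss:random}
Fix a chamber $\tau$ and a finite convex set $\Lambda\subseteq W$ containing $1$. A \emph{chart} on $\Lambda$ is a map $\iota\colon\Lambda\to\cC$ with $\iota(1)=\tau$ and $\delta(\iota(u),\iota(v))=u^{-1}v$. Any map from a subset of $W$ to $\cC$ that preserves Weyl distances extends to such a map on $W$ \cite[Theorem 5.73]{AB}. The set on which two charts agree is convex, since a minimal gallery is determined by its type and its ends. Put
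$$
\nu(\iota)=\prod_H q_{\iota,H}^{-1}.
$$
Here $H$ runs over the walls cutting $\Lambda$, and $q_{\iota,H}=q_P$ for any panel $P$ containing the images of two adjacent elements of $\Lambda$ separated by $H$.

\begin{lemma}\label{lem:charts}
Let $\Lambda'\subseteq\Lambda$ be convex with $1\in\Lambda'$, and let $\iota'$ be a chart on $\Lambda'$. Then the sum of $\nu(\iota)$ over the charts $\iota$ on $\Lambda$ extending $\iota'$ equals $\nu(\iota')$.
\end{lemma}

\begin{proof}
Assume $\Lambda'\ne\Lambda$. Among the half-spaces containing $\Lambda'$ but not $\Lambda$, choose $D$ with $\Lambda\cap D$ maximal. By induction on $|\Lambda|$ it suffices to treat $\Lambda'=\Lambda\cap D$. Choose adjacent elements $v\in\Lambda'$ and $vs\in\Lambda\setminus\Lambda'$. By maximality, any half-space containing $\Lambda'$ but not $\Lambda$ separates $v$ from $vs$, so it equals $D$. Hence the wall of $D$ is the only wall cutting $\Lambda$ but not $\Lambda'$, and $\Lambda$ is the convex hull of $\Lambda'\cup\{vs\}$.

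Let $P$ be the $s$-panel of $\iota'(v)$. Since $\ell(a^{-1}vs)>\ell(a^{-1}v)$ for all $a\in\Lambda'$, sending $vs$ to any of the other $q_P$ chambers of $P$ preserves Weyl distances. Each choice extends uniquely to $\Lambda$. So there are $q_P$ extensions, each of weight $\nu(\iota')/q_P$.
\end{proof}

Taking $\Lambda'=\{1\}$ shows that $\nu$ is a probability measure on the charts on $\Lambda$. Taking for $\Lambda'$ the convex hull of $\{1,u\}$ gives
\begin{equation}\label{eq:marginal}
\nu\{\iota:\iota(u)=c\}=\mu(\tau,c)\qquad\text{if }\delta(\tau,c)=u\in\Lambda .
\end{equation}

\section{Proof of the main theorem}

A \emph{$j$-cochain} $z$ assigns a real number $z(Q;s_1,\dots,s_j)$ to each spherical residue $Q$ of rank $j$ and each ordering $s_1,\dots,s_j$ of its type, and is alternating in the $s_i$. Put
$$
dz(Q;s_0,\dots,s_j)=\sum_{i=0}^j(-1)^i\sum_{P}z(P;s_0,\dots,\widehat{s_i},\dots,s_j),
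$$
where $P$ runs over the residues in $Q$ whose type is obtained by omitting $s_i$. This defines a complex $\cK$. For an affine building it is the complex of infinite cellular chains, graded by codimension. We write $\|\cdot\|$ for the supremum norm.

\begin{proposition}\label{prop:exact}
Let $A=\ZZ,\RR$ and $j\ge1$. Every bounded $A$-valued cocycle $z\in\cK^j$ equals $db$ for an $A$-valued cochain $b$ with $\|b\|\le C(\|z\|+1)$.
\end{proposition}

We prove the proposition in four steps and then deduce Theorem \ref{thm:main}.

\medskip
\noindent\textit{Step 1: Spreading a cochain from a residue.}
For a spherical residue $R$ let $\cK(R)$ be the analogous complex formed with the residues contained in $R$. Up to signs and regrading it is the augmented simplicial chain complex of $|R|$, with degree $0$ corresponding to the top dimension. Restriction $\res_R\colon\cK\to\cK(R)$ is a chain map.

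We define a map $E_R\colon\cK(R)\to\cK$ in the other direction. If $\pr_R$ is not injective on $Q$, then $E_Rz$ vanishes on $Q$. Otherwise choose $c\in Q$, let $w=\delta(\pr_Rc,c)$ and put
$$
E_Rz(Q;s_1,\dots,s_j)=(-1)^{\ell(w)}\mu(\pr_Rc,c)\,z(\pr_RQ;ws_1w^{-1},\dots,ws_jw^{-1}).
$$
By (P2), $w$ does not depend on $c$. Neither does the weight. Indeed, for adjacent $c,c'\in Q$ we have $\mu(c,c')=\mu(\pr_Rc,\pr_Rc')$ by (P2), while (P1) gives
$$
\mu(\pr_Rc,c)\,\mu(c,c')=\mu(\pr_Rc,c')=\mu(\pr_Rc,\pr_Rc')\,\mu(\pr_Rc',c').
$$

\begin{lemma}\label{lem:ext}
Let $P\subseteq R$ and $Q$ be spherical residues and let $Q'=\pr_QR$. Then
\begin{enumerate}
\item $\res_RE_R=\mathrm{id}$ and $E_R\res_RE_P=E_P$;
\item $\res_QE_R=\res_QE_{Q'}\res_{Q'}E_R$;
\item $E_R$ is a chain map.
\end{enumerate}
\end{lemma}

\begin{proof}
Weyl distances, signs and weights are multiplicative along minimal galleries, so (1) follows from (P1). For $c\in Q$, by (P1) and (P2) the chamber $\pr_{Q'}c=\pr_Q\pr_Rc$ lies on a minimal gallery from $\pr_Rc$ to $c$. Also, $\pr_R$ is injective on a residue in $Q$ exactly when $\pr_{Q'}$ is. This gives (2).

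For (3), let $z$ have degree $j$. We compare $dE_Rz$ and $E_Rdz$ on a residue $Q$ of rank $j+1$. The map $\res_{Q'}E_R$ is a constant multiple of the restriction to $\pr_RQ$ followed by the isomorphism in (P2), so it is a chain map. By (2) we may thus assume $R\subseteq Q$. The case $R=Q$ is trivial, and $z=0$ if $R$ has rank less than $j$. So let $R$ have type $U=\{s_1,\dots,s_j\}$ and let $Q$ have type $T=U\cup\{s_0\}$. We must show that $dE_Rz(Q;s_0,\dots,s_j)=0$.

The residues $P\subseteq Q$ of rank $j$ are the vertices of $|Q|$. The map $\pr_R$ is injective on $P$ exactly when $P$ and $R$ lie on the same walls of an apartment containing both, that is, when $P=R$ or $P$ is opposite to $R$. The term $P=R$ contributes $a=z(R;s_1,\dots,s_j)$.

For opposite $P$ we have $w=w_Uw_T$, the product of the longest elements of $W_U$ and $W_T$. The type of $P$ consists of the $t_i=w^{-1}s_iw$ with $i\ge1$. Let $t_0$ be the remaining element of $T$ and let $\epsilon$ be the sign of the permutation $s_i\mapsto t_i$ of $T$. The element $w^{-1}$ sends $\alpha_{s_i}$ to $\alpha_{t_i}$ for $i\ge1$, and $\alpha_{s_0}$ to a negative root. Taking the determinant gives $(-1)^{\ell(w)}=-\epsilon$. Fix $e\in R$. Then $P$ contributes
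$$
\epsilon(-1)^{\ell(w)}\mu(e,\pr_Pe)\,a=-\mu(e,\pr_Pe)\,a .
$$
The map $P\mapsto\pr_Pe$ is a bijection from the vertices opposite to $R$ onto the chambers at Weyl distance $w$ from $e$. By \eqref{eq:mass} these contributions add up to $-a$.
\end{proof}

\noindent\textit{Step 2: Splitting the complex into finite pieces.}
Let $o\in X$ be the vertex given by a fixed chamber $c_0$, and let $|x|$ be the distance from $o$ to $x$. For a spherical residue $Q$ let $x_Q$ be the point of $X_Q$ nearest to $o$. We call the points $x_Q$ \emph{critical}, and for a critical point $x$ we put
$$
\cH_x=\{Q: x_Q=x\}.
$$
These sets partition the spherical residues. Every $Q\in\cH_x$ is contained in $R_x$, and $R_x\in\cH_x$. If $Q\subseteq R_x$ and $Q\notin\cH_x$, then $|x_Q|<|x|$. Each ball contains finitely many critical points, and we enumerate them in order of non-decreasing $|x|$.

Let $\cK_x\subseteq\cK(R_x)$ consist of the cochains supported on $\cH_x$. The pairs $(R_x,\cH_x)$ fall into a finite list of isomorphism classes that depends only on $(W,S)$ and $q$. Hence any constant attached to such a pair is at most $C$.

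\begin{lemma}\label{lem:local}
The space $\cK_x$ is a subcomplex of $\cK(R_x)$, and it is exact in positive degrees over both $\ZZ$ and $\RR$. Every $Q\in\cH_x$ contains a chamber belonging to $\cH_x$.
\end{lemma}

\begin{proof}
The set $\cH_o$ consists of $c_0$ alone, so let $x\neq o$. Let $\xi$ be the direction of $[x,o]$ at $x$. A residue $Q\subseteq R_x$ is in $\cH_x$ if and only if $\xi$ makes an angle at least $\pi/2$ with every direction of $X_Q$. For $Q=R_x$ this shows, by (D), that $\xi\in|R_x|$. Using (D) again, $Q\in\cH_x$ if and only if $\sigma_Q$ is at distance at least $\pi/2$ from $\xi$. So $\cK_x$ is the augmented chain complex of the subcomplex in Theorem \ref{thm:schulz}.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $\pr_{R_x}Q\in\cH_x$, then $x_Q=x$ or $|x_Q|>|x|$.
\end{lemma}

\begin{proof}
Suppose that $y=x_Q\ne x$ and $|y|\le|x|$. Let $c\in Q$ and $e=\pr_{R_x}c$, and take an apartment containing $c$ and $e$. It contains $x$ and $y$, and no wall through $x$ separates $c$ from $e$. Consider the closed half-spaces containing $X_e$ whose walls pass through $x$. Their intersection is convex, contains $y$, and coincides with $X_e$ near $x$. Hence an initial segment of $[x,y]$ lies in $X_e$.

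As $Q$ is finite, an initial segment lies in $X_P$, where $P=\pr_{R_x}Q$. By the CAT(0) inequality the interior points of $[x,y]$ are closer to $o$ than $x$ is. Thus $P\notin\cH_x$.
\end{proof}

Let $E_x$ be the restriction of $E_{R_x}$ to $\cK_x$. The cochain $E_x\zeta$ equals $\zeta$ on $\cH_x$. By Lemma \ref{lem:monotone} it vanishes on $\cH_y$ whenever $y\ne x$ and $|y|\le|x|$. Therefore the map
$$
\Theta\colon\prod_x\cK_x\longrightarrow\cK,\qquad\Theta(\zeta)=\sum_xE_x\zeta_x ,
$$
is given by a locally finite sum, and it is block triangular with identities on the diagonal. So $\Theta$ is an isomorphism of complexes. We now show that its inverse is local.

\begin{lemma}\label{lem:inverse}
We have $\|\zeta_x\|\le C\,\|\res_{R_x}\Theta(\zeta)\|$ for all $\zeta$ and all critical $x$.
\end{lemma}

\begin{proof}
Let $\cN_x\subseteq\cK(R_x)$ be the sum of the spaces $\res_{R_x}E_P\,\cK(P)$ over the residues $P\subseteq R_x$ not in $\cH_x$. It depends only on the pair $(R_x,\cH_x)$.

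Let $y\neq x$ be critical. If $|y|>|x|$, then $\res_{R_x}E_y\zeta_y=0$. If $|y|\le|x|$, then $\pr_{R_x}R_y\notin\cH_x$ by Lemma \ref{lem:monotone}, and so $\res_{R_x}E_y\zeta_y\in\cN_x$ by Lemma \ref{lem:ext}(2). Thus
\begin{equation}\label{eq:component}
\res_{R_x}\Theta(\zeta)\in\zeta_x+\cN_x .
\end{equation}
Since $\Theta$ is onto, $\cK(R_x)=\cK_x+\cN_x$.

We claim that $E_Q\cK(Q)\subseteq\sum_{|y|\le|x_Q|}E_y\cK_y$ for every $Q$. With $x=x_Q$, Lemma \ref{lem:ext}(1) gives
$$
E_Q\cK(Q)\subseteq E_{R_x}\cK(R_x)=E_x\cK_x+E_{R_x}\cN_x,\qquad
E_{R_x}\cN_x=\sum_{P\subseteq R_x,\ P\notin\cH_x}E_P\cK(P).
$$
All these $P$ satisfy $|x_P|<|x|$, so the claim follows by induction.

In particular $E_{R_x}\cN_x\subseteq\sum_{|y|<|x|}E_y\cK_y$. Since $\Theta$ is injective, $\cK_x\cap\cN_x=0$. By \eqref{eq:component}, $\zeta_x$ is the image of $\res_{R_x}\Theta(\zeta)$ under the projection onto $\cK_x$ along $\cN_x$. This projection depends only on $(R_x,\cH_x)$.
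\end{proof}

\noindent\textit{Step 3: Bounding the overlap of the pieces.}
For a chamber $\tau$ let $F_l(\tau)$ be the set of critical points $x$ such that the chamber $c_x=\pr_{R_x}\tau$ belongs to $\cH_x$ and is at gallery distance $l$ from $\tau$. If $E_x\zeta_x$ is non-zero on $Q$, then $\pr_{R_x}Q\in\cH_x$. By Lemma \ref{lem:local}, $x$ then lies in $F_l(\tau)$ for some $\tau\in Q$ and some $l$. Hence
\begin{equation}\label{eq:theta}
|\Theta(\zeta)(Q)|\le\sum_{\tau\in Q}\ \sum_{l\ge0}\ \sum_{x\in F_l(\tau)}\mu(\tau,\pr_{R_x}\tau)\,\|\zeta_x\| .
\end{equation}

\begin{lemma}\label{lem:overlap}
There is a constant $M\ge1$, depending only on $(W,S)$, such that for all $\tau$ and $l$
$$
\sum_{x\in F_l(\tau)}\mu(\tau,c_x)\le 3M\,(l+1)^{|S|}\,2^{-l/M}.
$$
\end{lemma}

\begin{proof}
The chamber $c_x$ determines $x$, so the case $l=0$ is trivial. Let $l\ge1$ and $F=F_l(\tau)$. For $x\in F$ let $T_x$ be the type of $R_x$, and put
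$$
u_x=\delta(\tau,c_x),\qquad\Pi_x=\{u_x\alpha_s:s\in T_x\},\qquad\Omega_x=\{v\in W:N(v)\cap\Pi_x=\emptyset\}.
$$
As $u_x$ is shortest in $u_xW_{T_x}$, the set $\Pi_x$ consists of positive roots and is disjoint from $N(u_x)$. We have $v\in\Omega_x$ if and only if $u_x^{-1}v$ is shortest in $W_{T_x}u_x^{-1}v$. Consequently $\delta(c_x,c_y)\in u_x^{-1}\Omega_x$ implies $\pr_{R_x}c_y=c_x$. If also $y\ne x$, then $|y|>|x|$ by Lemma \ref{lem:monotone}. So for $x,y\in F$,
\begin{equation}\label{eq:unique}
\delta(c_x,c_y)\in u_x^{-1}\Omega_x\ \text{ and }\ \delta(c_y,c_x)\in u_y^{-1}\Omega_y\quad\Longrightarrow\quad x=y .
\end{equation}

\smallskip
\emph{(a) Good roots.} Call $\beta\in N(u_x)$ \emph{good for $x$} if $B(\beta,\gamma)\ge0$ for all $\gamma\in\Pi_x$. For such $\beta$,
\begin{equation}\label{eq:fold}
r_\beta(\Omega_x\cap D_\beta)\subseteq\Omega_x ,
\end{equation}
because $(r_\beta v)^{-1}\gamma=v^{-1}\gamma-2B(\beta,\gamma)v^{-1}\beta$ is positive when $v^{-1}\gamma>0$ and $v^{-1}\beta<0$.

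Suppose that $\beta\in N(u_x)$ is not good, say $B(\beta,\gamma)<0$ with $\gamma=u_x\alpha_s\in\Pi_x$. Then $r_\gamma\beta$ is a positive root with a larger sum of coordinates. It lies in $N(u_x)$, since $u_x^{-1}r_\gamma\beta=su_x^{-1}\beta$ and $u_x^{-1}\beta$ is a negative root other than $-\alpha_s$. Thus every orbit of the finite group $u_xW_{T_x}u_x^{-1}$ that meets $N(u_x)$ contains a good root. Let $M$ be the number of colours times $\max_{T\in\cS}|W_T|$, and let $k=\lceil l/M\rceil$. Then for each $x\in F$ some colour contains at least $k$ roots that are good for $x$.

Keep $\beta$, $\gamma$ and $s$ as in the last paragraph. Let $\beta'\in N(u_x)$ have the colour of $\beta$, with $D_{\beta'}\subseteq D_\beta$. We claim that $\beta'$ is not good either. The element $u_xs$ lies in $D_{\beta'}\cap D_\gamma$, so $B(\beta,\gamma)$ and $B(\beta',\gamma)$ both exceed $-1$. Since $B(\beta,\gamma)<1$, the half-space $D_\gamma$ is not contained in $D_\beta$, hence not in $D_{\beta'}$. Also $u_x\in D_{\beta'}\setminus D_\gamma$. So $B(\beta',\gamma)<1$, and (C2) gives $B(\beta',\gamma)=B(\beta,\gamma)<0$, as claimed.

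Define the \emph{level} of $\beta\in\Phi^+$ as the number of positive roots $\beta''$ of the same colour with $D_{\beta''}\supseteq D_\beta$. By (C1), the roots of one colour in any $N(v)$ have nested half-spaces, so their levels are $1,2,\dots$ without gaps or repetitions. For a colour $\chi$ let $F_\chi$ be the set of $x\in F$ such that $N(u_x)$ contains roots of colour $\chi$ of levels $1,\dots,k$, all good for $x$. We have shown that $F=\bigcup_\chi F_\chi$.

\smallskip
\emph{(b) The gain from thickness.} Let $F'\subseteq F_\chi$ satisfy $u_y\in\Omega_x$ for all $x,y\in F'$. We claim that
\begin{equation}\label{eq:gain}
\sum_{x\in F'}\mu(\tau,c_x)\le2^{-k}.
\end{equation}
Let $\Lambda$ be a finite convex set containing all elements of length at most $l$. Let $\cE$ be the set of charts $\iota$ on $\Lambda$ such that $\iota(u_x)=c_x$ for some $x\in F'$. By \eqref{eq:unique} this $x$ is determined by $\iota$. So by \eqref{eq:marginal} the sum in \eqref{eq:gain} equals $\nu(\cE)$.

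Let $\Lambda_j$ be the set of $v\in\Lambda$ such that $N(v)$ has no root of colour $\chi$ and level $j+1$. These sets are convex, contain $1$, and increase with $j$. Let $\cE_j$ be the set of charts on $\Lambda$ that agree on $\Lambda_j$ with some member of $\cE$. Then $\cE\subseteq\cE_k\subseteq\dots\subseteq\cE_0$, and it suffices to prove $\nu(\cE_{j+1})\le\frac12\nu(\cE_j)$ for $j<k$.

Fix $\iota\in\cE$ with $\iota(u_x)=c_x$, and let $\beta\in N(u_x)$ be the root of colour $\chi$ and level $j+1$. Suppose that $v\in D_\beta$ and $r_\beta v$ are adjacent elements of $\Lambda$. Then $N(r_\beta v)=N(v)\setminus\{\beta\}$, and therefore $r_\beta v\in\Lambda_j$ and $v\in\Lambda_{j+1}$. Choose one such pair $v_1,r_\beta v_1$ on a minimal gallery from $1$ to $u_x$. We show that every $\iota'\in\cE$ agreeing with $\iota$ on $\Lambda_j$ has $\iota'(v_1)=\iota(v_1)$. Suppose not, and let $\iota'(u_y)=c_y$ with $y\in F'$.

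Assume first that $u_y\notin D_\beta$, so that $y\ne x$. A minimal gallery from $u_x$ to $u_y$ crosses the wall of $\beta$, so it meets $\Lambda_j$, where the two charts agree. Map the part before this meeting point by $\iota$ and the rest by $\iota'$. This gives a gallery of reduced type from $c_x$ to $c_y$. Hence $\delta(c_x,c_y)=u_x^{-1}u_y$, contradicting \eqref{eq:unique}.

Assume now that $u_y\in D_\beta$. Then $\beta$ is good for both $x$ and $y$. The element $r_\beta u_y$ is shorter than $u_y$, so it lies in $\Lambda\setminus D_\beta$. A minimal gallery from $u_x$ to $r_\beta u_y$ has a step from some $v\in D_\beta$ to $r_\beta v=vt$, with $t\in S$. The two charts agree at $vt$ and at $r_\beta v_1$. They differ at $v_1$, which lies on a minimal gallery from $r_\beta v_1$ to $v$, so they differ at $v$. Thus $\iota(v)$ and $\iota'(v)$ are distinct chambers of one $t$-panel. The consecutive Weyl distances between $c_x$, $\iota(v)$, $\iota'(v)$, $c_y$ are
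$$
u_x^{-1}v,\qquad t,\qquad v^{-1}u_y=(vt)^{-1}r_\beta u_y ,
$$
and their lengths add. Hence $\delta(c_x,c_y)=u_x^{-1}r_\beta u_y\neq1$. By \eqref{eq:fold} we have $r_\beta u_y\in\Omega_x$ and $r_\beta u_x\in\Omega_y$, again contradicting \eqref{eq:unique}.

It follows that a chart in $\cE_{j+1}$ which agrees with $\iota$ on $\Lambda_j$ also agrees with $\iota$ on the convex hull of $\Lambda_j\cup\{v_1\}$. The wall of $\beta$ cuts this hull but not $\Lambda_j$, and $q_P\ge2$ for all panels. By Lemma \ref{lem:charts}, these charts carry at most half the measure of all the charts agreeing with $\iota$ on $\Lambda_j$. Summing over the possible restrictions $\iota|_{\Lambda_j}$ gives $\nu(\cE_{j+1})\le\frac12\nu(\cE_j)$. This proves \eqref{eq:gain}.

\smallskip
\emph{(c) Sampling.} Following \cite{Cl}, form a random set $\Psi\subseteq\Phi^+$ by including each root independently with probability $1/(l+1)$. Let $F'$ consist of the $x\in F_\chi$ with $\Pi_x\subseteq\Psi$ and $N(u_x)\cap\Psi=\emptyset$. Then $F'$ satisfies the hypothesis of (b). A given $x\in F_\chi$ lies in $F'$ with probability at least
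$$
(l+1)^{-|S|}\Bigl(1-\frac1{l+1}\Bigr)^l\ge\frac13\,(l+1)^{-|S|}.
$$
Take expectations in \eqref{eq:gain} and sum over the at most $M$ colours.
\end{proof}

\noindent\textit{Step 4: Filling cocycles.}
By \eqref{eq:theta} and Lemma \ref{lem:overlap},
\begin{equation}\label{eq:bounded}
\|\Theta(\zeta)\|\le C\sup_x\|\zeta_x\| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Write $z=\Theta(\zeta)$. Each $\zeta_x$ is a cocycle, of norm at most $C\|z\|$ by Lemma \ref{lem:inverse}. By Lemma \ref{lem:local}, $\zeta_x=d\psi_x$ with $\psi_x\in\cK_x$ and $\|\psi_x\|\le C\|\zeta_x\|$. Then $b=\Theta(\psi)$ satisfies $db=z$ and $\|b\|\le C\|z\|$. This settles $A=\RR$.

Now let $z$ be integral. Going through the critical points in order, we choose cocycles $\eta_x\in\cK_x^{j-1}$ with $\|\eta_x\|\le C$. Suppose that $\eta_y$ has been chosen for all $y$ preceding $x$, and that $b'=b-\sum_yE_y\eta_y$ is integral on $\cH_y$ for all these $y$. Write $\res_{R_x}b'=b_1+b_2$, where $b_1\in\cK_x$ and $b_2$ vanishes on $\cH_x$. Then $b_2$ is integral, so $db_1=\res_{R_x}z-db_2$ is an integral cocycle of $\cK_x$. By Lemma \ref{lem:local} it equals $da$ for an integral $a\in\cK_x$.

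The integral cocycles of $\cK_x^{j-1}$ form a lattice of full rank in the real cocycles. So we can choose $a$ such that the cocycle $\eta_x=b_1-a$ has norm at most $C$. The cochain $b'-E_x\eta_x$ is integral on $\cH_x$ and agrees with $b'$ on the preceding sets $\cH_y$, and the induction continues.

The cochain $b-\Theta(\eta)$ is integral and has coboundary $z$. By \eqref{eq:bounded} its norm is at most $C(\|z\|+1)$.
\end{proof}

Since $C$ depends only on $(W,S)$ and $q$, Proposition \ref{prop:exact} also holds for disjoint unions of buildings with the same $(W,S)$ and $q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $U\subseteq J\subseteq S$ let $\cK_{U,J}$ be the complex of bounded $A$-valued cochains on the spherical residues whose type lies between $U$ and $J$. We claim that it is exact in degrees greater than $|U|$. For $U=\emptyset$ this is Proposition \ref{prop:exact} for the disjoint union of all the residues of type $J$. The general case follows by induction on $|U|$ from the exact sequences
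$$
0\longrightarrow\cK_{U\cup\{s\},J}\longrightarrow\cK_{U,J}\longrightarrow\cK_{U,J\setminus\{s\}}\longrightarrow0,\qquad s\in J\setminus U .
$$

For $U\in\cS$ let $V_U$ be the group of bounded $A$-valued functions on the residues of type $U$. For $U\subseteq T\in\cS$ let $p_{TU}\colon V_U\to V_T$ be summation over residues, and put $V_{>U}=\varprojlim_{T\supsetneq U}V_T$. An element $(f_T)$ of $V_{>U}$ gives a cocycle $(f_{U\cup\{s\}})_s$ of degree $|U|+1$ in $\cK_{U,S}$. By the claim this is a coboundary. So, writing $Z_U=Z_U(A)$, the sequence
$$
0\longrightarrow Z_U\longrightarrow V_U\longrightarrow V_{>U}\longrightarrow0
$$
is exact. Its terms are free $A$-modules; for $A=\ZZ$ this follows from N\"obeling's theorem. Hence there is a retraction $\rho_U\colon V_U\to Z_U$. The maps
$$
V_U\longrightarrow\bigoplus_{T\in\cS,\ T\supseteq U}Z_T,\qquad f\longmapsto(\rho_T\,p_{TU}f)_T ,
$$
turn the $p_{TU}$ into coordinate projections. They are isomorphisms by downward induction on $U$: the maps for the larger sets identify $V_{>U}$ with $\bigoplus_{T\supsetneq U}Z_T$, and the split sequence adds $Z_U$.

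A simplex $Q_0\subsetneq\dots\subsetneq Q_k$ of $X$ is determined by $Q_0$ and the chain of types. Thus
$$
C_k^{(\infty)}(X;A)=\bigoplus_{U_0\subsetneq\dots\subsetneq U_k}V_{U_0},
$$
where the $0$-th face map is $p_{U_1U_0}$ and the other face maps are identities. Let $\Delta$ be the order complex of $\cS$, and let $\Delta^T$ be that of $\{U\in\cS:U\not\subseteq T\}$. The summand $Z_T$ occurs in $V_{U_0}$ exactly when the chain of types is not a simplex of $\Delta^T$. Therefore
\begin{equation}\label{eq:splitting}
C_*^{(\infty)}(X;A)\cong\bigoplus_{T\in\cS}C_*(\Delta,\Delta^T;\ZZ)\otimes Z_T .
\end{equation}
The complex $\Delta$ is a cone, and the map $U\mapsto U\setminus T$ deformation retracts $\Delta^T$ onto the barycentric subdivision of $L_{S\setminus T}$. Since $Z_T$ is torsion-free, the formula follows, with the usual convention $\widetilde H_{-1}(\emptyset;\ZZ)=\ZZ$.

It remains to find elements of $Z_T$. Let $\iota\colon W\to\cC$ preserve Weyl distances. Let $f_\iota$ take the value $(-1)^{\ell(w)}$ on the residue of type $T$ containing $\iota(w)$, for $w\in W_{S\setminus T}$, and the value $0$ elsewhere. Pairing $w$ with $ws$ for $s\notin T$ shows that $f_\iota\in Z_T$. Every residue of type $T$ is in the support of some $f_\iota$.

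Suppose that $Z_T$ has finite rank. Then it contains only finitely many functions with values in $\{0,\pm1\}$, so finitely many apartments $\iota_i(W)$ meet all the residues of type $T$. There is a finite set $I\subseteq W$ with $\delta(c_0,\iota_i(w))\in Iw$ for all $i$ and $w$. A chamber at Weyl distance $u$ from $c_0$ thus shares a residue of type $T$ with some $\iota_i(w)$, where $w\in I^{-1}uW_T$. So the number of these chambers is bounded independently of $u$. By thickness it is at least $2^{\ell(u)}$, and hence $W$ is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}
The Davis realization of an affine building is the barycentric subdivision of its usual polysimplicial realization. The nerve $L$ is a join of boundaries of simplices, one for each irreducible factor, so it is a sphere of dimension $n-1$. For a non-empty $T\in\cS$, the complex $L_{S\setminus T}$ is a deformation retract of the complement of a closed simplex in this sphere. It is acyclic by Alexander duality. By Theorem \ref{thm:main}, the only non-zero group is $H_n^{uf}(X;A)\cong Z_\emptyset(A)$. \qed

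\medskip
The argument uses only that $L$ is a sphere. The same conclusion therefore holds for Fuchsian buildings, and more generally for thick buildings of bounded geometry modelled on compact hyperbolic Coxeter polytopes.

\subsection{Almost equivariant homology}
Tensoring \eqref{eq:splitting} for $A=\ZZ$ with an abelian group $G$ gives
$$
H_k^{ae}(X;G)\cong\bigoplus_{T\in\cS}\widetilde H_{k-1}(L_{S\setminus T};G)\otimes Z_T(\ZZ).
$$
For an affine building this vanishes unless $k=\dim X$.

\subsection{Products with non-amenable graphs}
Here we use the tails of \cite{BW} in the same way as \cite{DN}.

\begin{proof}[Proof of Theorem \ref{thm:products}]
Write $Y\times\NN$ for the disjoint union of countably many copies of a complex $Y$. By Theorem \ref{thm:main}, the hypothesis means that $\widetilde H_{k-1}(L_{S\setminus T};\ZZ)=0$ for all $k<n$ and $T\in\cS$. The proof of \eqref{eq:splitting} applies to disjoint unions, so $H_k^{(\infty)}(X\times\NN;A)=0$ for $k<n$. Let $Y$ be any uniformly locally finite complex, let $\Gamma$ be one of the graphs, and let $k\ge-1$. It suffices to show that
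$$
H_k^{(\infty)}(Y\times\NN;A)=0\quad\Longrightarrow\quad H_{k+1}^{(\infty)}(Y\times\Gamma\times\NN;A)=0 .
$$

The Eilenberg--Zilber maps and homotopies are given by local integral formulas, so we may use product cells. In bidegree $(i,j)$ the boundary is $\partial=\partial_Y+(-1)^i\partial_\Gamma$. As $\Gamma$ is non-amenable, each vertex is the boundary of an infinite path, and these paths can be chosen so that every edge is used a uniformly bounded number of times; see \cite{BW} and \cite[Section 2.3]{DN}. Replacing vertices by these paths in the second factor defines an operator $t$ on bounded chains of bidegree $(i,0)$. It commutes with $\partial_Y$ and satisfies $\partial_\Gamma t=\mathrm{id}$.

Let $z$ be a bounded $(k+1)$-cycle, with component $z_0$ in bidegree $(k+1,0)$. After subtracting $(-1)^{k+1}\partial tz_0$ we may assume that $z$ has bidegree $(k,1)$. Then $\partial_Yz=\partial_\Gamma z=0$. Thus $z$ is a bounded $k$-cycle on countably many copies of $Y$, and $z=\partial_Yb$ with $b$ bounded. The chain $b-t\partial_\Gamma b$ is bounded and has boundary $z$.

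The statement about $H_*^{ae}$ follows from the case $A=\ZZ$ by the universal coefficient theorem.
\end{proof}

\section{Applications}

\subsection{Uniform lattices}
For a finitely generated group $\Gamma$, the homology $H_*(\Gamma,\ell_\infty(\Gamma,A))$ is the uniformly finite homology of $\Gamma$; see \cite{BD,DN}. Quasi-isometry invariance gives the following.

\begin{corollary}\label{cor:lattices}
Let $\Gamma$ be a discrete group acting properly and cocompactly by isometries on a building $X$ as in Theorem \ref{thm:main}, and let $A=\ZZ,\RR$. Then
$$
H_k(\Gamma,\ell_\infty(\Gamma,A))\cong\bigoplus_{T\in\cS}\widetilde H_{k-1}(L_{S\setminus T};\ZZ)\otimes Z_T(A).
$$
\end{corollary}

This covers uniform lattices in semisimple groups over non-Archimedean local fields of any characteristic, and uniform lattices of exotic affine buildings. It also covers graph products of finitely many finite groups of order at least $3$, which act on thick right-angled buildings \cite[Chapter 18]{Da}. For example, if the nerve is a flag triangulation of the projective plane, then $H_2^{uf}(\Gamma;\ZZ)$ contains an infinite direct sum of copies of $\ZZ/2$.

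\subsection{\texorpdfstring{$\ell_p$}{lp}-cohomology of affine buildings}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Let $r\in(1,\infty]$ be the exponent conjugate to $p$. The cellular $\ell_r$-chains of dimension $k$ are the $\ell_r$-elements of $\cK^{n-k}$. We first show that their complex is exact in dimensions $k<n$. For $r=\infty$ this is Proposition \ref{prop:exact}, so let $r<\infty$.

Fix $\lambda$ with $1<\lambda<2^{1/M}$. By H\"older's inequality and Lemma \ref{lem:overlap}, for every chamber $\tau$
$$
\Bigl(\sum_l\sum_{x\in F_l(\tau)}\mu(\tau,\pr_{R_x}\tau)\|\zeta_x\|\Bigr)^r
\le C^{r-1}\sum_l\sum_{x\in F_l(\tau)}\lambda^{-(r-1)l}\mu(\tau,\pr_{R_x}\tau)\|\zeta_x\|^r .
$$
Sum over $\tau$. By \eqref{eq:mass}, the total coefficient of $\|\zeta_x\|^r$ on the right is at most a constant times $\sum_{w\in W}\lambda^{-(r-1)\ell(w)}$. This series converges because an affine Coxeter group has polynomial growth. By \eqref{eq:theta}, $\Theta$ is bounded for the $\ell_r$-norms. So is $\Theta^{-1}$, by Lemma \ref{lem:inverse}, since each residue lies in $R_x$ for a bounded number of critical points $x$. The first paragraph of the proof of Proposition \ref{prop:exact} now gives the required exactness.

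The $\ell_r$-chain complex is the Banach dual of the $\ell_p$-cochain complex. By exactness all its boundary maps have closed range, and by the closed range theorem so do the coboundary maps. Hence the $\ell_p$-cohomology is Hausdorff in every degree and its dual is the $\ell_r$-homology. It therefore vanishes in degrees $k<n$.
\end{proof}

\end{document}
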